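\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ot}{\tilde O}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Bounds for Map Matching a Realistic Curve\\ to an Arbitrary Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Map matching asks for a path in a geometric graph $G$ of complexity $m$ that is closest, in Fr\'echet distance, to a curve $P$ with $n$ vertices. For a $c$-packed curve, an arbitrary graph and constant $\eps$, Deryckere, Gudmundsson, van Renssen and Wong (2026) compute a $(1+\eps)$-approximation in $\Ot(cn+c^2m)$ time. They ask whether the dependence on $c$ can be made linear, and whether low density of the curve alone is enough. We answer both questions positively. In the plane, our algorithm takes $\Ot(n+cm/\eps)$ time if $P$ is $c$-packed, and $\Ot(n+m\sqrt{\lambda n/\eps})$ time if $P$ is $\lambda$-low-dense. It is deterministic, allows directed graphs, and extends to every fixed dimension. Under the Orthogonal Vectors Hypothesis, the terms involving $m$ are optimal up to subpolynomial factors in every fixed dimension. For undirected graphs we prove this for constant $\eps$. For directed graphs the lower bounds also match the dependence on $\eps$.
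\end{abstract}

\section{Introduction}

The positions that a GPS receiver records seldom lie exactly on the roads that the vehicle took. Map matching recovers a plausible route from such a record and a road network. In computational geometry the record is a polygonal curve, the network is a graph with straight edges, and a route is judged by its Fr\'echet distance $d_F$ to the curve~\cite{AERW03,AG95}.

\begin{problem}[Map Matching]\label{prob:opt}
For a geometric graph $G=(V,E)$ and a polygonal curve $P$ in $\RR^d$, find a path $\pi$ in $G$ for which $d_F(P,\pi)$ is smallest.
\end{problem}

Paths consist of whole edges and may repeat them. We let $G$ be directed, so that it can model one-way streets; an undirected edge is a pair of opposite edges. We write $n$ for the number of vertices of $P$, $m=|V|+|E|$ for the complexity of $G$, and $r^*$ for the optimal value. A \emph{$(1+\eps)$-approximation} is a path $\pi$ together with a number $\rho$ such that $d_F(P,\pi)\le\rho\le(1+\eps)r^*$. Most of our work concerns the following gap version.

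\begin{problem}[Map Matching -- Approximate Decision]\label{prob:dec}
Given also $\delta>0$ and $0<\eps\le1$, either answer YES and return a path $\pi$ with $d_F(P,\pi)\le(1+\eps)\delta$, or answer NO, which is allowed only if $r^*>\delta$.
\end{problem}

Alt, Efrat, Rote and Wenk~\cite{AERW03} solved Problem~\ref{prob:opt} in the plane in $\Ot(nm)$ time. Conditional lower bounds rule out a polynomial improvement, even for small constant approximation factors~\cite{Bri14,GSW24}. Faster algorithms therefore restrict the input, most often to $c$-packed or $\lambda$-low-dense curves and graphs~\cite{DHW12}; see Section~\ref{sec:model}. Chen, Driemel, Guibas, Nguyen and Wenk~\cite{CDGNW11} obtained a near-linear time $(1+\eps)$-approximation when $P$ is $c$-packed and $G$ has low density.

Deryckere, Gudmundsson, van Renssen and Wong~\cite{DGRW26} recently removed the assumption on $G$. For constant $\eps$ their algorithm takes $\Ot(cn+c^2m)$ time. This is no better than the exact algorithm once $c\ge\sqrt n$, a value that planar curves of constant density can reach. They close with the following two questions.

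\begin{problem}[\cite{DGRW26}]\label{prob:open}
Let $G$ be arbitrary. Can a $c$-packed curve be approximately matched to $G$ in time linear in $c$? Is subquadratic time possible if the curve is only $\lambda$-low-dense?
\end{problem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Dim & Graph $G$ & Curve $P$ & Running time & Reference\\
\hline\hline
2 & any & any & $\Ot(nm)$, exact & \cite{AERW03}\\ \hline
$d$ & $\lambda$-low-dense & $c$-packed & $\Ot(\lambda n/\eps^d+cm/\eps)$ & \cite{CDGNW11}\\ \hline
$d$ & $\lambda$-low-dense & $\lambda$-low-dense & $\Ot(\lambda^{2/d}(n+m)^{2-2/d}/\eps^2)$ & \cite{CHUR26}\\ \hline
$d$ & any & $c$-packed & $\Ot(cn+n/\eps^{2d}+cm/\eps^{\max\{d,3\}}+c^2m/\eps^2)$ & \cite{DGRW26}\\
\hline\hline
2 & any & $c$-packed & $\Ot(n+cm/\eps)$ & Theorem~\ref{thm:main}\\ \hline
$d$ & any & $c$-packed & $\Ot(n/\eps^{2d-2}+cm/\eps)$ & Theorem~\ref{thm:main}\\ \hline
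2 & any & $\lambda$-low-dense & $\Ot(n+m\sqrt{\lambda n/\eps})$ & Theorem~\ref{thm:main}\\ \hline
$d$ & any & $\lambda$-low-dense & $\Ot(n/\eps^{2d-2}+m\lambda^{1/d}(n/\eps)^{1-1/d})$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Running times for $(1+\eps)$-approximate map matching. The entry for~\cite{DGRW26} is that of their decider. Throughout, $d\ge2$ is fixed and $\Ot$ hides only factors polylogarithmic in $n$, $m$ and $1/\eps$.}
\label{tab:results}
\end{table}

\subsection{Contributions}

We answer both parts of Problem~\ref{prob:open} with one deterministic algorithm, which needs to know neither $c$ nor $\lambda$. See Table~\ref{tab:results}.

\begin{enumerate}[(1)]
\item For a $c$-packed curve and constant $\eps$, the running time drops from $\Ot(cn+c^2m)$ to $\Ot(n+cm)$, so both terms lose a factor $c$. In the plane the full bound is $\Ot(n+cm/\eps)$. This also improves on~\cite{CDGNW11}, where $G$ must have low density.
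\item For a $\lambda$-low-dense curve and constant $\eps$, the running time is $\Ot(n+\lambda^{1/d}n^{1-1/d}m)$. In the plane the full bound is $\Ot(n+m\sqrt{\lambda n/\eps})$.
\item Under the Orthogonal Vectors Hypothesis, both bounds for constant $\eps$ are optimal up to subpolynomial factors, already for undirected graphs. For directed graphs the terms $cm/\eps$ and $m\lambda^{1/d}(n/\eps)^{1-1/d}$ are optimal in $\eps$ as well (Theorem~\ref{thm:lower}).
\end{enumerate}

We do not determine the optimal dependence on $\eps$ for undirected graphs, and we do not claim that the term $n/\eps^{2d-2}$ for $d\ge3$ is optimal.

\subsection{Other Related Work}

For two $c$-packed curves, Driemel, Har-Peled and Wenk~\cite{DHW12} approximate the Fr\'echet distance in $\Ot(cn/\eps)$ time. Bringmann and K\"unnemann~\cite{BK17} improved this to $\Ot(cn/\sqrt\eps)$, and Blank, Driemel, Har-Peled and Richter~\cite{BDHR26} removed the factor $\log n$. The case of one $c$-packed curve was introduced by Gudmundsson, Mai and Wong~\cite{GMW24}. Conradi, van der Hoog, van der Horst and Ophelders~\cite{CHHO26} solve it in $\Ot(c(n+m)/\eps)$ time. Their proof uses that all of the second curve is matched, which fails for a graph.

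Map matching with \emph{both} inputs of low density is studied in~\cite{DGRW26} and by Conradi, van der Hoog, Uldahl and Rotenberg~\cite{CHUR26}, who also give lower bounds for that setting.

\section{Technical overview}

\subsection{The Algorithm}

For each vertex $v$ of $G$, our decider lists the time intervals that $P$ spends near $v$. It then sweeps along $P$ and computes, for each interval, the earliest time at which a matched path can be at $v$. We analyse it in terms of a single parameter $\kappa$, the \emph{shell number} of $P$, which counts the pieces of $P$ that can meet a thin spherical shell. It is $O(c/\eps)$ for $c$-packed curves and $O(\lambda^{1/d}(n/\eps)^{1-1/d})$ for $\lambda$-low-dense curves. Every vertex has $\Ot(\kappa)$ intervals, and we spend polylogarithmic time on each pair of an interval and an outgoing edge.

\subparagraph{Relation to previous work.}
We keep the three stages of the decider in~\cite{DGRW26} and change each of them.

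\emph{Stage 1 (neighbourhoods).} The authors of~\cite{DGRW26} push the segments of $P$ down a quadtree, a technique from~\cite{GHW23}. Their quadtree is built on $P$, which costs $O(cn)$. We build it on $V$, so that $G$ pays for the lists. Below the scale $\delta$ we use a balanced hierarchy of subcurves, similar to that in~\cite{BDHR26}, and refine it only near the boundary of the query ball.

\emph{Stage 2 (edge tests).} We must compare subcurves of $P$ with edges of $G$. The structure of Driemel and Har-Peled~\cite{DH13}, used in~\cite{DGRW26}, takes $\Ot(n/\eps^{2d})$ time to build and $\Ot(1/\eps^2)$ time per query. We exploit that the threshold is known in advance. In the plane we obtain $\Ot(n)$ preprocessing time and polylogarithmic query time. The test asks whether a line stabs a sequence of discs in order, a viewpoint due to Guibas, Hershberger, Mitchell and Snoeyink~\cite{GHMS93}. We show that a near-linear set of pairs of discs detects every substantial violation of the order, for all lines at once.

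\emph{Stage 3 (search).} The factor $c^2$ in~\cite{DGRW26} arises because the search walks through a neighbourhood once for every arc that enters it. The remedy is elementary. We process intervals in order of arrival time, as in the sweep of~\cite{AERW03}, and delete each interval when it is first reached. The binary search that copes with approximate edge tests is taken from~\cite{DGRW26}.

To pass from the decider to an approximation algorithm we follow~\cite{DHW12} and~\cite[Section~6]{DGRW26}. The latter uses $O(c^2m)$ candidate values, and we show that $O(\kappa m)$ suffice. Let
\[
n_\eps=n\quad\text{if }d=2,\qquad n_\eps=n/\eps^{2d-2}\quad\text{if }d\ge3 .
\]
Sections~\ref{sec:decider} and~\ref{sec:approx} prove the following theorem.

\begin{theorem}\label{thm:main}
Let $P$ be a curve with $n$ vertices and $G$ an arbitrary directed or undirected graph of complexity $m$ in $\RR^d$, and let $0<\eps\le1$. A $(1+\eps)$-approximation for Problem~\ref{prob:opt} can be computed deterministically in time
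\begin{enumerate}[(i)]
\item $\Ot(n_\eps+cm/\eps)$ if $P$ is $c$-packed, and
\item $\Ot\big(n_\eps+m\lambda^{1/d}(n/\eps)^{1-1/d}\big)$ if $P$ is $\lambda$-low-dense.
\end{enumerate}
\end{theorem}

\subsection{Lower Bounds}

The \emph{Orthogonal Vectors Hypothesis} (OVH), in its moderate-dimension form, states that there are no constants $\eta,\xi>0$ for which a randomised algorithm decides in $O(N^{2-\eta})$ time whether two sets of $N$ vectors in $\{0,1\}^D$, with $D\le N^\xi$, contain an orthogonal pair. We assume OVH directly and make no use of the Strong Exponential Time Hypothesis.

For constant $\eps$ we adapt the reductions of~\cite{Bri14,GSW24}. For small $\eps$, the curve moves along a unit circle and writes one vector in every stretch of length about $\eps$. All vector gadgets of the graph sit near the centre. Bringmann~\cite{Bri14} spread gadgets along circular arcs in $\RR^5$ to obtain a factor $1/\sqrt\eps$ for two curves. To obtain $1/\eps$, and in the plane, we add pairs of gates that let a path enter a gadget only just before a vector is written. Section~\ref{sec:lower} proves the following theorem.

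\begin{theorem}\label{thm:lower}
Assume OVH, and fix $d\ge2$ and $\eta>0$. Let $c$, $\lambda$ and $n$ be fixed positive powers of $m$. Let $\eps=1/2$, or let $1/\eps$ be a fixed positive power of $m$. In each of the following cases, no algorithm approximates $r^*$ within a factor $1+\eps$ in $O((Km)^{1-\eta})$ time for all graphs in $\RR^d$ of complexity at most $m$.
\begin{enumerate}[(i)]
\item $K=c/\eps$ and $1/\eps\le m^{2/3}$. The curve is $c$-packed and has at most $K$ vertices.
\item $K=\lambda^{1/d}(n/\eps)^{1-1/d}$, $1/\eps\le m^{2/(2d-1)}$ and $K\le n\le(Km)^{1-\eta}$. The curve is $\lambda$-low-dense and has at most $n$ vertices.
\end{enumerate}
For $\eps=1/2$ this holds for connected undirected graphs, and otherwise for directed acyclic graphs.
\end{theorem}

The conditions on $n$ in~(ii) say that $Km$ is at most the general bound $nm$ and that it dominates the time to read the curve.

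\section{Preliminaries}

\subsection{Input Model}\label{sec:model}

A curve with vertices $p_1,\dots,p_n$ is the piecewise linear map $P:[1,n]\to\RR^d$ with $P(i)=p_i$. We call its parameter \emph{time}, and write $P[s,t]$ for a subcurve. We assume that $n\ge2$ and $p_i\ne p_{i+1}$. Distinct vertices of $G$ may have the same position. The closed ball with centre $p$ and radius $\rho$ is $B(p,\rho)$. As in~\cite{DGRW26}, the algorithms use real arithmetic and the usual operations on grids and compressed quadtrees~\cite[Chapter~2]{HP11}.

\begin{definition}
A curve is \emph{$c$-packed} if its length inside any ball of any radius $\rho$ is at most $c\rho$. It is \emph{$\lambda$-low-dense} if any ball of any radius $\rho>0$ meets at most $\lambda$ of its edges of length at least $\rho$.
\end{definition}

A \emph{piece} of $P$ is a subcurve between two vertices. Its \emph{chord} is the segment joining its endpoints.

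\begin{definition}[Shell number]
Let $\kappa_\eps(P)$ be the largest $k$ for which there are a number $w>0$, a sphere of radius at most $5w/\eps$, and $k$ edge-disjoint pieces of $P$, each of which has diameter at least $w$ and comes within distance $w$ of the sphere. A point counts as a sphere of radius $0$.
\end{definition}

Note that $1\le\kappa_\eps(P)\le n$, and that $\kappa_\eps(P)$ can only grow as $\eps$ decreases.

\begin{lemma}\label{lem:shell}
If $P$ is $c$-packed, then $\kappa_\eps(P)\le13c/\eps$. If $P$ is $\lambda$-low-dense, then $\kappa_\eps(P)=O(\lambda^{1/d}(n/\eps)^{1-1/d})$.
\end{lemma}

\begin{proof}
Take $k$ pieces as in the definition, and let $\Sigma$ be the set of points within distance $3w/2$ of the sphere. Each piece has a point $y$ within distance $w$ of the sphere and another point at distance at least $w/2$ from $y$. Hence $P$ has length at least $kw/2$ inside $\Sigma$. As $\Sigma$ lies in a ball of radius $13w/(2\eps)$, the first claim follows.

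Now let $P$ be $\lambda$-low-dense, and put $\rho=w(\lambda\eps^{1-d}/n)^{1/d}$. The claim is that $k=O(n\rho/w)$. If $\rho>w$, this follows from $k\le n$. Otherwise $\Sigma$ is covered by $O(\eps^{1-d}(w/\rho)^d)=O(n/\lambda)$ balls of radius $\rho$. The edges of length at least $\rho$ contribute length at most $2\lambda\rho$ to each ball, and the other edges have total length at most $n\rho$. Thus $kw/2=O(n\rho)$.
\end{proof}

Splitting edges by length in this way goes back to~\cite{DHW12}, and the quantity $\lambda^{1/d}n^{1-1/d}$ appears in~\cite{CHUR26} as the density of a simplified curve. Counting in a shell rather than a ball saves a factor $\eps^{-1/d}$.

\subsection{The Fr\'echet distance}

A \emph{matching} of two curves traverses both continuously and monotonically from start to end. Its cost is the largest distance between two points visited simultaneously, and $d_F$ is the least cost of a matching. By convexity, the cost of matching two segments linearly is attained at their endpoints.

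\begin{observation}[{\cite[Observation~14]{DGRW26}}]\label{obs:truncate}
If $d_F(P[s,t],uv)\le\rho$, $s\le t'\le t$ and $\|P(t')-v\|\le\rho$, then $d_F(P[s,t'],uv)\le\rho$.
\end{observation}

Let $L$ be a directed line with unit direction $e$, and let $x(p)=\ip{p}{e}$ be the coordinate along $L$. If $p$ is within distance $\rho$ of $L$, then the points of $L\cap B(p,\rho)$ have coordinates
\[
[a_\rho(p),b_\rho(p)]=\Big[x(p)-\sqrt{\rho^2-\operatorname{dist}(p,L)^2},\ x(p)+\sqrt{\rho^2-\operatorname{dist}(p,L)^2}\Big].
\]
The function $a_\rho$ is convex and $b_\rho$ is concave. Increasing $\rho$ by $\mu$ extends the interval by at least $\mu$ at each end. For a set or sequence $X$ let $a_\rho(X)=\max_{p\in X}a_\rho(p)$ and $b_\rho(X)=\min_{p\in X}b_\rho(p)$. Both are attained at vertices of the convex hull of $X$. We say that $L$ \emph{$\rho$-stabs} a sequence $X$ if all points of $X$ are within distance $\rho$ of $L$, and $a_\rho(p)\le b_\rho(q)$ whenever $p$ precedes $q$ in $X$.

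\begin{observation}[cf.~\cite{AG95,GHMS93}]\label{obs:stab}
Let $u,v\in L$ with $x(u)\le x(v)$. A curve with vertex sequence $X=(q_1,\dots,q_k)$ has Fr\'echet distance at most $\rho$ from $uv$ if and only if $\|q_1-u\|\le\rho$, $\|q_k-v\|\le\rho$, $L$ $\rho$-stabs $X$, $a_\rho(X)\le x(v)$ and $b_\rho(X)\ge x(u)$.
\end{observation}

\begin{proof}
A matching assigns to the $q_j$ points of $uv$ in order, so the conditions are necessary. Conversely, match $q_j$ to the point with coordinate $\max\{x(u),a_\rho(q_1),\dots,a_\rho(q_j)\}$, interpolate linearly, and match $q_k$ to the rest of the segment.
\end{proof}

\section{An Approximate Decider}\label{sec:decider}

This section proves the following theorem.

\begin{theorem}\label{thm:decider}
Problem~\ref{prob:dec} can be solved deterministically in $\Ot(n_\eps+\kappa_\eps(P)\,m)$ time.
\end{theorem}

Throughout the section, $\kappa=\kappa_\eps(P)$ and
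\[
\mu=\eps\delta/2,\qquad r=\delta+\mu,\qquad R=r+\mu=(1+\eps)\delta .
\]

\subsection{Stage 1: Constructing the Neighbourhoods}

We first find the large pieces near each vertex of $G$.

\begin{lemma}\label{lem:report}
Suppose we are given edge-disjoint pieces of $P$, each of which has a chord of length at least $\delta$ and is within Fr\'echet distance $\delta$ of that chord. Then every $v\in V$ is within distance $2\delta$ of $O(\kappa)$ chords, and all these pairs can be listed in $\Ot(n+\kappa m)$ time.
\end{lemma}

\begin{proof}
Scale so that $\delta=1$. For $w\ge1$, only $O(\kappa)$ chords of length at least $w$ come within distance $2$ of a given cube of side $w$. Indeed, their pieces have diameter at least $w$ and meet a region that is covered by $O(1)$ balls of radius $w$. Each such ball meets at most $\kappa$ of them, by the case of spheres of radius $0$.

Build a compressed quadtree whose leaves are the canonical unit cubes that contain a point of $V$. It has $O(m)$ nodes and is built in $\Ot(m)$ time. The nodes contained in a given canonical cube form a subtree, whose root can be found in $O(\log m)$ time~\cite[Chapter~2]{HP11}. At each node we store the chords that are at least as long as the side of its cube and come within distance $2$ of it. By the first paragraph, these lists have total size $O(\kappa m)$.

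To insert a chord with length in $[2^j,2^{j+1})$, consider the $O(1)$ canonical cubes of side $2^j$ within distance $2$ of it. In each corresponding subtree, descend from the root and store the chord, stopping at nodes farther than $2$ from it. Every node that should store the chord is reached, because its ancestors are at least as close to the chord. The cost is $O(\log m)$ per chord and $O(1)$ per list entry. Finally, each $v\in V$ scans the list of its leaf.
\end{proof}

\begin{lemma}\label{lem:nbhd}
In $\Ot(n+\kappa m)$ time one can compute, for every $v\in V$, a sorted list $\cN_v$ of $\Ot(\kappa)$ disjoint closed intervals such that
\[
\{t:\|P(t)-v\|\le\delta\}\ \subseteq\ \bigcup\cN_v\ \subseteq\ \{t:\|P(t)-v\|\le r\}.
\]
\end{lemma}

\begin{proof}
Cut $P$ into \emph{runs}, as in the simplification of~\cite{DHW12}: a run that starts at $p_i$ ends at the first later vertex at distance at least $\delta$ from $p_i$, or at $p_n$ if there is none. The \emph{head} of the run consists of all its edges but the last, and lies in $B(p_i,\delta)$. So each run is within Fr\'echet distance $\delta$ of its chord. Apply Lemma~\ref{lem:report} to all runs but the last, and add the last run to every list. This gives, for each $v$, a set of $O(\kappa)$ runs that includes all runs meeting $B(v,\delta)$.

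Build a balanced binary tree on the edges of each head. A node represents a piece. It stores the first vertex $o$ of the piece and the largest distance $\rho$ from $o$ to a point of the piece, so $\rho\le2\delta$. This takes $O(n\log n)$ time in total.

For each run listed for $v$, output the time interval in which its last edge is in $B(v,\delta)$, and search its tree from the root. Discard a node if $\|o-v\|>\delta+\rho$. Otherwise, if $\|o-v\|+\rho\le r$, output its whole time interval. In the remaining case call the node \emph{open}. We recurse at an open inner node, and at an open leaf we output the time interval in which its edge is in $B(v,\delta)$. Sorting the output and merging intervals that intersect gives a list $\cN_v$ with the two inclusions.

It remains to count the open nodes. They satisfy $r-\rho<\|o-v\|\le\delta+\rho$. Hence $\rho>\mu/2$ and $\big|\|o-v\|-\delta\big|\le\rho$. Group the open nodes of all runs by their depth, and by the value $w=2^i\mu/2$, $i\ge0$, with $w\le\rho<2w$. There are $O(\log n\log(2/\eps))$ groups. The pieces in one group are edge-disjoint and have diameter at least $w$. Each comes within distance $w$ of one of the two spheres around $v$ with radii $\delta+w$ and $\max\{\delta-w,0\}$. These radii are at most $5w/\eps$, since $w\ge\eps\delta/4$. So a group has at most $2\kappa$ nodes.
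\end{proof}

\subsection{Stage 2: Testing a Subcurve against an Edge}

\begin{lemma}\label{lem:oracle}
After $\Ot(n_\eps)$ preprocessing time, the following query takes $\Ot(1)$ time. Given times $s\le t$ and a segment $uv$, answer YES if $d_F(P[s,t],uv)\le r$, and NO if $d_F(P[s,t],uv)>R$. Between these values either answer is allowed.
\end{lemma}

We reduce the lemma to a question about one sequence. A \emph{summary} of a sequence $X$ for a directed line $L$ is one of the following.
\begin{itemize}
\item The answer \textsc{fail}. This is allowed only if $L$ does not $r$-stab $X$.
\item A pair $(\hat a,\hat b)$. This is allowed only if $L$ $R$-stabs $X$, $a_R(X)\le\hat a$ and $\hat b\le b_R(X)$. If $L$ $r$-stabs $X$, we also require $\hat a\le a_r(X)$ and $b_r(X)\le\hat b$.
\end{itemize}

\begin{lemma}\label{lem:summary}
A sequence $X$ can be preprocessed so that a summary for any directed line is found in $\Ot(1)$ time. The preprocessing takes \textup{(a)} $\Ot(|X|/\eps^{2d-2})$ time in $\RR^d$, and \textup{(b)} $\Ot(|X|)$ time in the plane.
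\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Apply Lemma~\ref{lem:summary} to every node of a balanced binary tree on $p_1,\dots,p_n$. For a query, let $L$ be the line directed from $u$ to $v$, or any line through $u$ if $u=v$. Split the vertex sequence of $P[s,t]$ into consecutive parts $X_1,\dots,X_k$, namely the point $P(s)$, then $O(\log n)$ nodes, then the point $P(t)$. Obtain a summary $(\hat a_i,\hat b_i)$ of each part; for a single point compute it exactly with radius $r$. Answer YES if and only if no summary fails, $\|P(s)-u\|\le r$, $\|P(t)-v\|\le r$, $\hat a_i\le\hat b_j$ for all $i<j$, and $\hat a_i\le x(v)$ and $\hat b_i\ge x(u)$ for all $i$. The conditions of Observation~\ref{obs:stab} for radius $r$ imply these conditions, which in turn imply those for radius $R$.
\end{proof}

\paragraph*{Any fixed dimension.}
Here we tabulate rounded queries, an idea from~\cite{DH13}.

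\begin{proof}[Proof of Lemma~\ref{lem:summary}(a)]
Fix $p\in X$, let $q\in X$ be farthest from $p$, and put $\Delta=\|q-p\|+2R$. If $p$ or $q$ is farther than $r$ from $L$, answer \textsc{fail}. Otherwise write $L(t)=o+te$, where $o$ is the projection of $p$ onto $L$, and use $t$ as the coordinate. Round $o$ and $\Delta e$ to points $o'$ and $f$ of a fixed grid with cell diameter $\mu/8$. Let $e'=f/\|f\|$ and $L'(t)=o'+te'$.

We have $\|e-e'\|\le\mu/(4\Delta)$, so $\|L(t)-L'(t)\|\le\mu/2$ for $|t|\le\Delta$. For $|t|>\Delta$, both $L(t)$ and $L'(t)$ are farther than $R$ from all of $X$. Hence, for every point of $X$, its parameter interval on $L'$ for radius $r+\mu/2$ contains its interval on $L$ for radius $r$, and is contained in its interval on $L$ for radius $R$. So the exact answer for $L'$ with radius $r+\mu/2$ is a summary for $L$. One scan of $X$ computes this answer.

We precompute it for all possible $L'$. The vector $\Delta e$ lies on the sphere of radius $\Delta$ around the origin. It is within distance $O(R)$ of $q-p$ or $p-q$, because $p$ and $q$ are within distance $r$ of $L$. This leaves $O(\eps^{1-d})$ choices for $f$. The point $o'$ lies in $B(p,R)$ and within distance $\mu$ of the hyperplane through $p$ orthogonal to $f$. For each $f$ this leaves $O(\eps^{1-d})$ choices for $o'$.
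\end{proof}

\paragraph*{The plane.}
We use farthest-point Voronoi diagrams. For a planar set $Z$, after $\Ot(|Z|)$ preprocessing time, they return the point of $Z$ farthest from a query point in logarithmic time~\cite{BCKO08}. The next lemma shows that, seen from one circle, a few points of $Z$ can stand in for all of them.

\begin{lemma}\label{lem:probe}
Given this structure for $Z$ and a point $q$, one can find in $\Ot(1)$ time a subset $Z_q\subseteq Z$ with the following property. If a point $z$ with $\|z-q\|=r$ is within distance $r$ of all points of $Z_q$, then it is within distance $R$ of all points of $Z$.
\end{lemma}

\begin{proof}
Treat each quarter $\gamma$ of the circle separately, and take the union of the four sets found. A disc of radius $r$ contains the whole circle, misses it, or meets it in an arc shorter than a half circle. So its intersection with $\gamma$ is connected. Call a point of $\gamma$ \emph{good} if it is within distance $r$ of all of $Z$. Let $I$ be the set of points of $\gamma$ within distance $r$ of all points chosen so far. Then $I$ is an arc, and the good points form a subarc of it. To \emph{probe} a point of $I$ is to choose the point of $Z$ farthest from it. A probe either shows that the point is good or removes it from $I$.

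Probe the midpoint of $I$ repeatedly. Each probe that finds no good point at least halves $I$. We are done if $I$ becomes empty. We are also done after a probe at $z_0$, choosing $p_0$, that is made when $I$ has length at most $\mu/2$. Indeed, any $z$ that remains in $I$ and any $p\in Z$ then satisfy
\[
\|z-p\|\le\mu/2+\|z_0-p_0\|\le\mu+\|z-p_0\|\le R .
\]
Otherwise we find a good point. On each side of it, repeatedly probe halfway between the outermost known good point and the end of $I$. Either outcome at least halves this gap. When both gaps are at most $\mu$, every point of $I$ is within distance $\mu$ of a good point, and we are done. We have used $O(\log(2/\eps))$ probes.
\end{proof}

The following lemma is the main geometric step.

\begin{lemma}\label{lem:pairs}
For non-empty finite sets $X,Y\subset\RR^2$ one can compute a set $W(X,Y)\subseteq X\times Y$ in $\Ot(|X|+|Y|)$ time with the following property. If a directed line is within distance $r$ of every point of $X\cup Y$ and has $a_R(X)>b_R(Y)$, then $a_r(p)>b_r(q)$ for some $(p,q)\in W(X,Y)$.
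\end{lemma}

\begin{proof}
\emph{Construction.} Let $\Omega$ consist of the four axis directions and the outer unit normals of the edges of the convex hulls of $Y$ and $-X$. A hull that is a segment contributes both of its normals. For $\omega\in\Omega$, let $Y_\omega$ be the hull vertices of $Y$ that maximise $\ip{\cdot}{\omega}$, and let $X_\omega$ be the hull vertices of $X$ that minimise it. Each of these sets has at most two points. The \emph{anchors} of $q\in Y$ are $q$ itself and the points $q-2R\omega$ with $q\in Y_\omega$. In total there are $O(|X|+|Y|)$ anchors. We collect the following pairs.
\begin{enumerate}
\item For every $\omega\in\Omega$, take $X_\omega\times Y_\omega$.
\item For every scale $s=2^i\mu\le R$, $i\ge0$, partition $X$ by a grid with cell diameter $s$. For every $q\in Y$ and every part $Z$ whose cell is within distance $20s$ of an anchor of $q$, take $Z_q\times\{q\}$, with $Z_q$ from Lemma~\ref{lem:probe}.
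\item Repeat step~2 with the roles of $X$ and $Y$ exchanged and $\Omega$ replaced by $-\Omega$, recording each pair with its point of $X$ first.
\end{enumerate}
There are $O(\log(2/\eps))$ scales and $O(1)$ cells per anchor and scale. This gives the time bound.

\emph{Correctness.} The directions in which a hull vertex is extreme form a closed arc bounded by edge normals, or the whole circle. This gives the following property.
\begin{quote}
$(*)$ Rotate a unit vector $w$ either way, and let $\omega$ be the first element of $\Omega$ met, possibly $w$ itself. Every hull vertex of $Y$ that maximises $\ip{\cdot}{w}$ is in $Y_\omega$, and every hull vertex of $X$ that minimises $\ip{\cdot}{w}$ is in $X_\omega$.
\end{quote}
Let $L$ be a line as in the statement, with direction $e$. If $\max_Xx-\min_Yx>2R$, then by $(*)$ with $w=-e$, step~1 takes a pair with $x(p)-x(q)>2R$. This pair has $a_r(p)>b_r(q)$. So assume that $\max_Xx-\min_Yx\le2R$.

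Let $p\in X$ and $q\in Y$ be hull vertices that attain $a_R(X)$ and $b_R(Y)$. Let $\alpha,\beta\in L$ be the points with these two coordinates, so $\beta$ comes strictly before $\alpha$. Write
\[
p=\alpha+Rw_p,\qquad q=\beta+Rw_q,\qquad h_p=R\ip{w_p}{e},\qquad h_q=-R\ip{w_q}{e}.
\]
Then $w_p$ and $w_q$ are unit vectors, and $h_p,h_q\ge\mu$ because $p$ and $q$ are within distance $r$ of $L$. Every point of $X$ is within distance $R$ of a point of $L$ that is not after $\alpha$. Its inner product with $w_p$ is therefore at most $\ip{\alpha}{w_p}+R=\ip{p}{w_p}$. Thus $p$ maximises $\ip{\cdot}{w_p}$ over $X$. In the same way $q$ maximises $\ip{\cdot}{w_q}$ over $Y$.

Reversing $L$ and exchanging $X$ with $Y$ exchanges steps 2 and~3, so we may assume $h_p\ge h_q$. Put
\[
\sigma=x(p)-x(q)=\|\alpha-\beta\|+h_p+h_q .
\]
Then $2\mu\le\sigma\le2R$ and $x(p)-x(\beta)\ge\sigma/2$.

We claim that step~1 takes $(p,q)$, or $p$ is within distance $5\sigma$ of an anchor of $q$. Let $\nu$ be a unit normal of $L$ with $\ip{w_p}{\nu}\ge0$. Any unit vector $w$ with $\ip{w}{\nu}\ge0$ satisfies $\|w-\nu\|\le\sqrt2\,|\ip{w}{e}|$.

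\emph{Case 1: $\ip{w_q}{\nu}\ge0$.} Then $R\|w_p-w_q\|\le\sqrt2(h_p+h_q)$. Hence $p$ is within distance $\sqrt2\sigma$ of the anchor $q$.

\emph{Case 2: $\ip{w_q}{\nu}<0$.} Then $R\|w_p+w_q\|\le\sqrt2(h_p+h_q)$. Rotate $w_q$ towards $-w_p$ along the shorter arc, continuing beyond it if necessary, and let $\omega$ be the first element of $\Omega$ met. By $(*)$ we have $q\in Y_\omega$. If $\omega$ is not met strictly before $-w_p$, then $(*)$ also gives $p\in X_\omega$, and step~1 takes $(p,q)$. Otherwise $\|\omega-w_q\|\le\|w_p+w_q\|$. In that case the vector
\[
p-(q-2R\omega)=(\alpha-\beta)+R(w_p+w_q)+2R(\omega-w_q)
\]
has length at most $3\sqrt2\sigma<5\sigma$. This proves the claim.

If step~1 takes $(p,q)$, we are done, since $a_r(p)\ge a_R(p)>b_R(q)\ge b_r(q)$. Otherwise take the scale $s$ with $s\le\sigma/2<2s$, and the part $Z$ that contains $p$. As $5\sigma<20s$, step~2 takes $Z_q\times\{q\}$. Let $z\in L$ have coordinate $b_r(q)$. Then $\|z-q\|=r$ and $x(z)\le x(\beta)<a_R(p)$, so $\|z-p\|>R$. By Lemma~\ref{lem:probe}, some $p'\in Z_q$ has $\|z-p'\|>r$. Moreover,
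\[
x(p')\ge x(p)-s\ge x(\beta)\ge x(z).
\]
The interval $[a_r(p'),b_r(p')]$ contains $x(p')$ but not $x(z)$. Hence $a_r(p')>x(z)=b_r(q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:summary}(b)]
Define a set $W(X)$ of ordered pairs recursively. For a single point $p$ it is $\{(p,p)\}$. Otherwise split $X$ into a first half $X_1$ and a second half $X_2$, and let $W(X)=W(X_1)\cup W(X_2)\cup W(X_1,X_2)$. This takes $\Ot(|X|)$ time. If $L$ fails to $r$-stab some pair in $W(X)$, we may answer \textsc{fail}. If $L$ $r$-stabs all of them, then all points of $X$ are within distance $r$ of $L$, and $L$ $R$-stabs $X$ by Lemma~\ref{lem:pairs} and induction.

\emph{Testing all pairs.} Describe $L$ by its direction $e$, its left normal $\nu$ and its offset $y$, so that $L=\{z:\ip{z}{\nu}=y\}$. For fixed $e$, the offsets for which $L$ $r$-stabs $(p,q)$ form an interval, possibly empty. If $\ip{q-p}{e}\ge0$, it is the intersection of the projections of $B(p,r)$ and $B(q,r)$ onto $\nu$. Otherwise it is the projection of the lens $B(p,r)\cap B(q,r)$. As functions of $e$, the two ends of the interval consist of $O(1)$ arcs of the form $\ip{z_0}{\nu}+\gamma$, for a fixed point $z_0$ and a constant $\gamma$. We allow $\gamma=\pm\infty$ to encode the empty interval. Two distinct functions of this form agree in at most two directions. So the upper envelope of the lower ends and the lower envelope of the upper ends can be computed in $\Ot(|X|)$ time~\cite{SA95}. A binary search in each envelope then tests all pairs at once.

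\emph{Computing $\hat a$ and $\hat b$.} Suppose that all pairs pass. As $a_R(X)\le a_r(X)-\mu$, any $\hat a\in[a_r(X)-\mu,a_r(X)]$ will do. We know that $a_r(X)\in[x_0-r,x_0]$, where $x_0=\max_Xx$ is found by binary search on the hull. For $z\in L$, we have $a_r(X)\le x(z)$ if and only if every hull vertex $p$ with $x(p)>x(z)$ is within distance $r$ of $z$. These vertices are consecutive on the hull. A balanced tree on the hull vertices, with a farthest-point Voronoi diagram at every node, thus decides the inequality in $\Ot(1)$ time. Now $O(\log(2/\eps))$ bisection steps give $\hat a$. The value $\hat b$ is symmetric.
\end{proof}

\subsection{Stage 3: Finding a Path}

We give \emph{labels} to intervals of the lists $\cN_v$. The label of $J$ is a time in $J$, and it never changes once set. For each $v$, a balanced search tree holds the unlabelled intervals of $\cN_v$. A priority queue holds the intervals that are labelled but not yet processed.

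\subparagraph*{The search.}
Give the label $1$ to every interval that contains the time $1$. While the queue is not empty, remove an interval $J\in\cN_u$ with the smallest label $\tau$, and do the following for every edge $(u,v)\in E$.
\begin{enumerate}
\item Let $J_1,\dots,J_k$ be the intervals of $\cN_v$, labelled or not, whose right end is at least $\tau$. Let $t_j=\max\{\tau,\min J_j\}$, which lies in $J_j$. These are accessed implicitly in the sorted list.
\item Find by binary search an index $\ell\in\{0,\dots,k\}$ such that the query of Lemma~\ref{lem:oracle} for $uv$ answers YES on $P[\tau,t_\ell]$ unless $\ell=0$, and answers NO on $P[\tau,t_{\ell+1}]$ unless $\ell=k$. This does not require the answers to be monotone.
\item Give each unlabelled $J_j$ with $j\le\ell$ the label $t_j$, and record $J$ as its predecessor.
\end{enumerate}
Answer YES if and only if some interval that contains the time $n$ receives a label.

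\begin{proof}[Proof of Theorem~\ref{thm:decider}]
Every $P(t_j)$ is within distance $r$ of $v$. Observation~\ref{obs:truncate} therefore gives
\begin{equation}\label{eq:range}
d_F(P[\tau,t_j],uv)\le R\ \text{ for }j\le\ell,\qquad d_F(P[\tau,t_j],uv)>r\ \text{ for }j>\ell .
\end{equation}
For the second part, note that a violation would imply $d_F(P[\tau,t_{\ell+1}],uv)\le r$, contradicting the answer NO.

\emph{Soundness.} By~\eqref{eq:range} and induction, if $J\in\cN_v$ has label $\tau$, then the predecessors trace a path $\pi$ ending at $v$ with $d_F(P[1,\tau],\pi)\le R$. If $n\in J$, then $P[\tau,n]$ lies in $B(v,r)$, so $d_F(P,\pi)\le R=(1+\eps)\delta$.

\emph{Completeness.} Let $v_0,\dots,v_k$ be a path within Fr\'echet distance $\delta$ of $P$. If $k=0$, then $\cN_{v_0}=\{[1,n]\}$ and we answer YES. Otherwise there are times $1=s_0\le\dots\le s_k=n$ with $d_F(P[s_{i-1},s_i],v_{i-1}v_i)\le\delta$. Each $s_i$ lies in an interval $I_i\in\cN_{v_i}$. We show by induction that $I_i$ receives a label at most $s_i$. This is clear for $i=0$.

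Let $I_{i-1}$ have label $\tau\le s_{i-1}$. As $P[\tau,s_{i-1}]$ lies in $B(v_{i-1},r)$, we have $d_F(P[\tau,s_i],v_{i-1}v_i)\le r$. By Observation~\ref{obs:truncate}, the same holds with $t=\max\{\tau,\min I_i\}\le s_i$ in place of $s_i$. By~\eqref{eq:range}, processing $I_{i-1}$ gives $I_i$ the label $t$, unless it already has one. Intervals are processed in non-decreasing order of their labels. So an earlier label has the form $\max\{\tau',\min I_i\}$ with $\tau'\le\tau$, and is at most $t$.

\emph{Running time.} Stages 1 and~2 take $\Ot(n_\eps+\kappa m)$ time. There are $\Ot(\kappa m)$ pairs of an interval and an outgoing edge. Each costs $\Ot(1)$, plus $\Ot(1)$ for every interval that it labels. Each of the $\Ot(\kappa m)$ intervals is labelled at most once.
\end{proof}

\section{From a Decider to an Approximation Algorithm}\label{sec:approx}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:shell} and the next theorem.

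\begin{theorem}\label{thm:approx}
A $(1+\eps)$-approximation for Problem~\ref{prob:opt} can be computed deterministically in $\Ot(n_\eps+\kappa m)$ time, where $\kappa=\kappa_{\eps/3}(P)$.
\end{theorem}

\begin{proof}
Steps 1 to~3 find a constant-factor approximation and use the decider with $\eps=1$. Fix a power of two $\Gamma\ge128d$. The \emph{ladder} of a number $z>0$ is $\{z/\Gamma,2z/\Gamma,4z/\Gamma,\dots,\Gamma z\}$. Suppose we have a set of positive candidates and a radius at which the decider answers YES. Run a binary search over this radius and all smaller values in the ladders of the candidates. It returns consecutive values $\delta^-<\delta^+$, with the answer YES at $\delta^+$, and either the answer NO at $\delta^-$ or $\delta^-=0$. In particular $\delta^-\le r^*\le2\delta^+$. If $\delta^+\le2\delta^-$, then $\delta^-<r^*\le4\delta^-$ and we go to Step~4. Otherwise no ladder has values on both sides of the gap, so
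\begin{equation}\label{eq:gap}
\text{every candidate $z$ satisfies }\ \Gamma z\le\delta^-\ \text{ or }\ z\ge\Gamma\delta^+ .
\end{equation}

\textbf{Step 1: Vertex distances.}
This step follows~\cite[Section~6]{DGRW26}. A well-separated pair decomposition~\cite{CK95} of the vertices of $P$ and $G$ gives, in $\Ot(n+m)$ time, $O(n+m)$ candidates such that every positive distance between two vertices is within a factor $2$ of a candidate. The largest ladder value exceeds the diameter of the input and is answered YES. Search these candidates, and suppose that~\eqref{eq:gap} holds for the outcome $\delta_1^-<\delta_1^+$. Put $U=3\delta_1^+$.

Any two vertices are now at distance at most $\delta_1^-/64$ or more than $20U$. Being at the smaller distance is thus an equivalence relation, and a grid finds its classes. Move every vertex $v$ to a representative $\bar v$ of its class. This turns a path $\pi$ into $\bar\pi$. It turns $P$ into a curve $\bar P$, from which we delete edges of length zero. For every path,
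\begin{equation}\label{eq:snap}
|d_F(\bar P,\bar\pi)-d_F(P,\pi)|\le\delta_1^-/32\le r^*/32 .
\end{equation}

\textbf{Step 2: Few remaining candidates.}
We compute a set $\cC$ of $O(\kappa m)$ numbers such that
\begin{equation}\label{eq:cand}
\text{if }\rho=d_F(\bar P,\bar\pi)\le U\text{ for a path }\pi,\text{ then }z\le\rho\le dz\text{ for some }z\in\cC .
\end{equation}
Put $0$ in $\cC$. If $\bar P$ or $\bar\pi$ is a single point, then $\rho\le U$ forces $\rho=0$, so we may ignore this case.

A \emph{visit} of $v\in V$ is a maximal time interval that $\bar P$ spends in $B(\bar v,U)$. Its \emph{centre} is the time in it at which $\bar P$ is closest to $\bar v$. A visit contains at most one vertex of $\bar P$. If it contains one, that vertex lies at $\bar v$ and is the centre. An edge of $\bar P$ that meets $B(\bar v,U)$ comes from an edge of $P$ of length more than $20U$ within distance $2U$ of $v$. Apply Lemma~\ref{lem:report} with $\delta=U$, taking the edges of $P$ longer than $20U$ as the pieces. It shows that each vertex has $O(\kappa)$ visits, and it finds them. We consider two kinds of values.
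\begin{enumerate}[(a)]
\item For each centre $s$ of each vertex $v$, the distance $\|\bar P(s)-\bar v\|$.
\item For each edge $(u,v)$ with $\bar u\ne\bar v$ and each centre $s$ of $u$, let $t$ be the first centre of $v$ after $s$, if there is one. The value is the largest distance $M$ from the line through $\bar u$ and $\bar v$ to a vertex of $\bar P$ with time in $(s,t)$, or $0$ if there is no such vertex.
\end{enumerate}
We put the values~(a) in $\cC$. For~(b), let $e$ be the unit direction of the line. The squared distance from a point $p$ to the line is
\[
\sum_{i<j}\big((p-\bar u)_ie_j-(p-\bar u)_je_i\big)^2 .
\]
Let $z$ be the largest absolute value of a bracket, over all $i<j$ and all vertices $p$ in the range. Then $z\le M\le dz$, and we put $z$ in $\cC$. To find $z$ in $\Ot(1)$ time, we use a balanced tree on the vertices of $\bar P$ that stores, at each node, the convex hulls of the projections to the coordinate planes. So $\cC$ is computed in $\Ot(n+\kappa m)$ time.

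To prove~\eqref{eq:cand}, let $\pi=(v_0,\dots,v_k)$, and fix a matching of cost $\rho\le U$. Let it match $\bar v_i$ to the time $t_i$, where $t_0$ and $t_k$ are the two ends of $\bar P$. Let $I_i$ be the visit of $v_i$ that contains $t_i$, and let $s_i$ be its centre. Then $s_0=t_0$ and $s_k=t_k$, and the value~(a) of $s_i$ is at most $\rho$. If $\bar v_{i-1}=\bar v_i$, then $I_{i-1}=I_i$ and $s_{i-1}=s_i$. Otherwise the two visits are disjoint and $s_{i-1}<s_i$. Consider such an edge.

Let $t\in[t_{i-1},t_i]$ with $\bar P(t)\in B(\bar v_i,U)$. The partner of $\bar P(t)$ on the edge is within distance $2U$ of $\bar v_i$, so $\bar P[t,t_i]$ stays within distance $3U$ of $\bar v_i$. Any vertex of $\bar P$ on this subcurve thus lies at $\bar v_i$. By convexity the subcurve stays in $B(\bar v_i,U)$, so $t\in I_i$. The same argument applies to $v_{i-1}$. Hence no visit of $v_{i-1}$ or $v_i$ lies between $I_{i-1}$ and $I_i$. In particular, $s_i$ is the first centre of $v_i$ after $s_{i-1}$.

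The vertices of $\bar P$ with time in $(s_{i-1},s_i)$ lie strictly between the two visits. They are thus matched to the edge, and the value~(b) for $s_{i-1}$ is at most $\rho$. In the sequence formed by $\bar v_{i-1}$, these vertices and $\bar v_i$, consecutive points are more than $20U$ apart. Regard $\bar v_{i-1}$ and $\bar v_i$ as their own partners. The partners then appear in order along the edge and are more than $18U$ apart. The projection of each point onto the line of the edge is within distance $U$ of its partner. So the projections also appear in order, and lie on the edge.

We may therefore match each $\bar P(s_i)$ to $\bar v_i$, match each remaining vertex of $\bar P$ to its projection, and interpolate linearly. The cost of this matching is one of the values (a) and~(b) considered above, so it is at most $\rho$. It is also at least $\rho$, by the definition of $d_F$. This proves~\eqref{eq:cand}.

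\textbf{Step 3: Searching the candidates.}
Search the positive elements of $\cC$, starting from the radius $\delta_1^+$. Suppose that~\eqref{eq:gap} holds again, for the outcome $\delta_2^-<\delta_2^+\le\delta_1^+$. We claim that $r^*=0$. If not, apply~\eqref{eq:snap} to an optimal path. It has $r^*/2\le\rho\le\min\{2r^*,U\}$. Its candidate $z$ from~\eqref{eq:cand} is positive, with $z\le2r^*\le4\delta_2^+$ and $\Gamma z\ge128\rho>r^*\ge\delta_2^-$. This contradicts~\eqref{eq:gap}.

So $r^*=\delta_1^-=\delta_2^-=0$, and no vertex was moved. The path returned at $\delta_2^+$ has distance $\rho\le2\delta_2^+\le U$ from $P$. By~\eqref{eq:gap}, its candidate cannot be positive. Hence $\rho=0$, and we return this path.

\textbf{Step 4: Refinement.}
We know a value $\delta^-$ with $\delta^-<r^*\le4\delta^-$. Run a binary search over the radii $\delta^-(1+\eps/3)^i$, $i\ge0$, up to the first that is at least $4\delta^-$. Use the decider with $\eps/3$, and treat $i=0$ as a NO. We obtain a radius $\delta<(1+\eps/3)r^*$ and a path within distance $(1+\eps/3)\delta\le(1+\eps)r^*$ of $P$.

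In total we make $\Ot(1)$ calls to the decider and spend $\Ot(n+\kappa m)$ further time.
\end{proof}

The proofs are unchanged if the first and last vertex of the path are prescribed, provided such a path exists: the search then starts and accepts only at these vertices. Taking $G$ to be a directed path, Theorem~\ref{thm:main} also applies to the Fr\'echet distance between $P$ and an arbitrary curve of complexity $m$.

\section{Lower Bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Let $\cA,\cB\subseteq\{0,1\}^D$. We ask whether some $a\in\cA$ and $b\in\cB$ are orthogonal. All instances below are built in time near-linear in their size. The estimates have enough slack for the coordinates to be rounded to logarithmically many bits.

\subsection{Undirected Graphs and Constant $\eps$}

The first construction is a simple variant of those in~\cite{Bri14,GSW24}.

\begin{lemma}\label{lem:undirected}
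Let $|\cA|=k$. There are a connected undirected graph of complexity $O(|\cB|D)$ and an $O(k)$-packed curve in the plane, with length $O(kD)$ and all edges of length at least $10$, such that $r^*\le1$ if there is an orthogonal pair, and $r^*\ge1.9$ otherwise.
\end{lemma}

\begin{proof}
Let $w=10(D+1)$. The \emph{round} of $a\in\cA$ is the $O(1)$-packed closed curve
\[
(0,0),\ (10,a_1),\ (20,a_2),\ \dots,\ (10D,a_D),\ (w,0),\ (w,10),\ (0,10),\ (0,0).
\]
The curve $P$ starts at $(-10,0)$, makes all $k$ rounds, and ends at $(0,-10)$. The graph has two disjoint copies $C_1$ and $C_2$ of the cycle $(0,0),(w,0),(w,10),(0,10)$. We attach a vertex at $(-10,0)$ to the corner $(0,0)$ of $C_1$, and a vertex at $(0,-10)$ to the corner $(0,0)$ of $C_2$. For each $b\in\cB$ we add a path $\pi_b$ from the corner $(0,0)$ of $C_1$, through new vertices $(10j,-b_j)$ for $j=1,\dots,D$, to the corner $(w,0)$ of $C_2$.

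If $a$ and $b$ are orthogonal, go around $C_1$ until the round of $a$, take $\pi_b$, and then go around $C_2$. This has cost at most $1$.

Conversely, a path at distance less than $1.9$ from $P$ starts at $(-10,0)$ and ends at $(0,-10)$. Some subpath therefore leads from $C_1$ to $C_2$ inside a single $\pi_b$. Meanwhile $P$ stays below the line $y=2$ and moves from near $(0,0)$ to near $(w,0)$. So it passes all the points $(10j,a_j)$ of one round. If $a_j=b_j=1$, then $(10j,a_j)$ has distance at least $20/\sqrt{101}>1.9$ from $\pi_b$. Hence $a$ and $b$ are orthogonal.
\end{proof}

\subsection{Directed Graphs and Small $\eps$}

\begin{lemma}\label{lem:directed}
Let $|\cA|=kS$, let $1\le T\le S^{d-2}$, and let $h=1/(CD^2S)$ for a sufficiently large constant $C$. There are a directed acyclic graph of complexity $O(|\cB|D+DTS^{3/2})$ and a curve $P$ with $O(kSD)$ vertices in $\RR^d$ with the following properties.
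\begin{enumerate}[(a)]
\item If there is an orthogonal pair, then $r^*\le1+h/10$. Otherwise $r^*>1+h/2$.
\item If $T=1$, then $P$ is $O(kD^2)$-packed.
\item For $g=\Theta(h)$, $P$ can be subdivided into $O(kSD^2)$ edges of length at most $g$ so that every ball of radius $g$ contains $O(D^2\lceil k/T\rceil)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We first give a planar construction for $T=1$. Let $u(\theta)=(\sin\theta,\cos\theta)$ and $u^\perp(\theta)=(\cos\theta,-\sin\theta)$. The point $p=(1-h\ell)u(\theta)$ has \emph{angle} $\theta$ and \emph{level} $\ell$. The \emph{axis} is the line spanned by $(2,1)$, and its point $q=-hy\cdot(2,1)$ has \emph{height} $y$. Suppose that $|\ell|,|y|\le2D$ and $0\le\theta\le3Sh$. Then $p-q$ has component $1+h(y-\ell)+O(h^2DS)$ along $u(\theta)$, and component $O(hD)$ along $u^\perp(\theta)$. For large $C$ this gives
\begin{equation}\label{eq:height}
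\big|\,\|p-q\|-1-h(y-\ell)\,\big|\le h/10 .
\end{equation}
So a path on the axis must, in effect, keep its height at most the level of the curve. This is the one-dimensional picture of distant subcurves that underlies the algorithm of~\cite{BK17}.

\emph{The curve.} Let $z=(-1/2,-1/10)$ and $u_i=u(2ih)$. Split $\cA$ into $k$ groups of $S$ vectors. Each group gives one \emph{sweep}. A sweep begins with the vertices $z$, $u(h)/5$ and $u(h)$. Then, for $i=1,\dots,S$, it moves to $u_i$ and performs \emph{test $i$}. If $a$ is the $i$th vector of the group, this test consists of the vertices with angle $(2i+1)h$ and levels
\[
0,\ 1,\ \ell_1,\ 2,\ \ell_2,\ \dots,\ D,\ \ell_D,\ D+1,\ 0,\qquad\text{where }\ell_j=1-2j-a_j .
\]
The sweep ends with $u((2S+1)h)/5$ and $z$. Its \emph{inner part} is all of it except the first and last edge. The angle never decreases along the inner part, and on the two edges at $u_i$ the level lies in $[0,1]$. The curve $P$ starts at $z_1=z-(3,0)$, makes the $k$ sweeps, and ends at $z_2=z-(6,0)$.

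\emph{The graph.} There are vertices at $z_1$ and $z_2$, a vertex $o$ at the origin, and two vertices $v_{\rm in}$ and $v_{\rm out}$ at $(0,1/2)$. We add the edges $z_1\to v_{\rm in}$ and $v_{\rm out}\to z_2$.

For $i=1,\dots,S$ we add two \emph{gates} $g_i^\pm=u_i\pm u^\perp(2ih)$, the edges $v_{\rm in}\to g_i^+\to g_i^-$, and a \emph{wire} from $g_i^-$ to $o$. The wire is a path of $\lceil2/\sqrt h\rceil$ equal edges inscribed in the quarter of the unit circle around $u_i$ between these two points. All its points have distance between $1-h/10$ and $1$ from $u_i$.

For each $b\in\cB$ we add a path $\pi_b$ from $o$ to $v_{\rm out}$. Its inner vertices lie on the axis at heights
\[
1,\ b_1-2,\ 2,\ b_2-4,\ \dots,\ D,\ b_D-2D,\ D+1 .
\]

\emph{Distances.} For large $C$ all gates are within distance $0.01$ of $(\pm1,1)$, and the following hold.
\begin{enumerate}[(D1)]
\item Every point of a sweep is within distance $0.8$ of $(0,1/2)$. Every point of $P$ outside the inner parts is farther than $1.05$ from all gates. The point $z$ is farther than $1.05$ from every edge $g_i^+g_i^-$. These follow directly from the coordinates.
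\item A point of an inner part is farther than $1+h/2$ from $g_i^+$ if its angle $\theta$ is at most $(2i-1)h$, and from $g_i^-$ if $\theta\ge(2i+1)h$. Indeed, with $\phi=|\theta-2ih|\in[h,3Sh]$, the gate in question has distance $\cos\phi+\sin\phi>1+h/2$ from the line spanned by $u(\theta)$.
\item The vertex $p$ of level $\ell_1$ in test $i$ is farther than $1+h/2$ from all of wire $i$. Indeed, as $\ell_1\le-1$, the vector $p-u_i$ has components at least $0.9h$ along both $u_i$ and $u^\perp(2ih)$. A point of the wire has the form $u_i-\rho w$, where $\rho\ge1-h/10$ and $w$ is a unit vector whose two components are non-negative. Its distance from $p$ is at least $\ip{p-u_i}{w}+\rho\ge1+0.8h$.
\end{enumerate}

\emph{Completeness.} Let $a$ be the vector of test $i$ in some sweep, and let $b$ be orthogonal to $a$. The path moves to $v_{\rm in}$ while $P$ moves to $z$, and waits there until $P$ reaches $u_i$ in that sweep. It then passes both gates and wire $i$, which all lie in $B(u_i,1)$, and waits at $o$. For $j=1,\dots,D$, when the test is at its vertex of level $j$, the path advances along $\pi_b$ over height $j$ to height $b_j-2j$. It can wait there until the test reaches level $j+1$, because $a_j+b_j\le1$ means $b_j-2j\le\ell_j$. At level $D+1$ it moves to $v_{\rm out}$. It waits there, and follows the last edge of $P$ to $z_2$. By (D1) and~\eqref{eq:height}, the cost is at most $1+h/10$.

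\emph{Soundness.} Take a path and a matching of cost at most $1+h/2$. The path leads from $z_1$ to $z_2$, so it uses one pair of gates $g_i^\pm$, wire $i$, and one $\pi_b$. Let $t^+\le t^-$ be times matched to $g_i^+$ and $g_i^-$. By~(D1), both lie in the inner part of the same sweep. By (D2) and monotonicity, the angle at $t^-$ lies strictly between $(2i-1)h$ and $(2i+1)h$. So $P(t^-)$ lies on an edge at $u_i$, just before test $i$.

Let $a$ be the vector of this test, and let $t_j$ be the time of its vertex of level $\ell_j$. By~(D3), the path has left the wire at time $t_1$. During $[t^-,t_j]$ the level is at most $j$. By~\eqref{eq:height}, the path has therefore not reached the vertex of height $j+1$ at time $t_j$. So at time $t_j$ it is on the axis, at height at least $b_j-2j$. Now~\eqref{eq:height} gives
\[
a_j+b_j-1=(b_j-2j)-\ell_j\le0.6
\]
for all $j$. Thus $a$ and $b$ are orthogonal, which proves~(a).

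\emph{Packedness.} A test and its two preceding edges consist of $O(D)$ edges of length $O(Dh)$. A ball of radius $\rho$ meets $O(1+\rho/h)$ of these parts in each sweep, and a sweep has four further edges. Considering $\rho\le h$ and $\rho>h$ separately shows that a sweep is $O(D^2)$-packed. This gives~(b). A sweep has length $O(1)$, and its edges have length $\Omega(h)$. Subdividing them evenly into edges of length $\Theta(g)$ gives~(c) for $T=1$.

\emph{The case $T>1$.} The whole construction lies in the half-plane $H=\{(x,y):x\le2y\}$ bounded by the axis, and $P$ has distance at least $0.1$ from the axis. In $\RR^d$, the half-planes bounded by the axis correspond to the points of a unit $(d-2)$-sphere. Take $T\le S^{d-2}$ of them, $H=H_1,\dots,H_T$, from a grid of spacing $h$ on a small cap, in snake order. Their pairwise angles are $\Omega(h)$ and $O(Sh)=O(1/C)$, and consecutive ones have angle $O(h)$.

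Rotate the sweeps into these half-planes in order, at most $\lceil k/T\rceil$ into each. Join consecutive copies of $z$ by an edge, and rotate $z_2$ with the last sweep. Give every half-plane its own copy of the gates and wires. The rest of the graph is shared. Completeness holds as before: the gadgets lie on the axis, and the bound $0.8$ in (D1) changes by only $O(1/C)$.

For soundness, rotate every point of $\RR^d$ about the axis into $H$. This map does not increase distances. It sends the sweeps, gates, edges $g_i^+g_i^-$ and wires to their planar originals, and it sends the new edges of $P$ to within distance $O(h)$ of $z$. So the lower bounds on distances in the soundness proof remain valid. Finally, a ball of radius $g$ meets sweeps from only $O(1)$ half-planes, and only $O(1)$ new edges. This gives~(c).
\end{proof}

\subsection{Reducing the Density}

Conradi et al.~\cite{CHUR26} obtain hard low-density instances as walks on a fine lattice. We do the same by random rounding, which applies to any curve.

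\begin{lemma}\label{lem:thin}
Let $P$ have $N$ edges of length at most $g$, and at most $q$ vertices in any ball of radius $g$. For any integer $s\ge1$ one can compute, in $\Ot(Ns)$ expected time, a curve $P'$ with $O(Ns)$ vertices and $d_F(P,P')=O(g)$ that is $O(q/s^{d-1}+\log(2Ns))$-low-dense.
\end{lemma}

\begin{proof}
Each half-open cell of the grid $g\mathbb Z^d$ contains $s^d$ points of the lattice $(g/s)\mathbb Z^d$. Move every vertex independently to a uniformly random lattice point in its cell. Connect consecutive vertices along lattice edges, correcting the coordinates in the order $1,\dots,d$. Each connection has $O(s)$ edges and stays within distance $O(g)$ of the edge that it replaces.

Fix a lattice edge in direction $j$. Only $O(q)$ connections are close enough to use it. A connection uses it only if the first $j-1$ coordinates of its end and the last $d-j$ coordinates of its start take prescribed values. This has probability at most $s^{1-d}$. The even-numbered connections are independent, and so are the odd-numbered ones. Apply a Chernoff bound and a union bound over the $O(Ns^d)$ relevant lattice edges. With probability at least $1/2$, each is used $O(q/s^{d-1}+\log(2Ns))$ times. We check this and repeat if necessary. All edges of $P'$ have length $g/s$, and a ball of radius at most $g/s$ meets $O(1)$ lattice edges. The density bound follows.
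\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such an algorithm exists. As $K$ is at least a positive power of $m$, we may decrease $\eta$ so that $K,m\le(Km)^{1-\eta}$. Let $F=m^\xi$ for a small constant $\xi>0$, let $D\le F^{1/3}$, and let $m$ be large. Set
\[
|\cB|=\lfloor m/F\rfloor,\qquad S=\lceil1/(\eps F)\rceil,\qquad k=\lfloor\eps K/F^d\rfloor,\qquad|\cA|=kS .
\]
Here $\eps K=c$ in case~(i), and $\eps K\ge\lambda$ in case~(ii) because $K\le n$. So $k\ge1$ and $|\cA||\cB|=\Omega(Km/F^{d+2})$.

Let $T=1$ in case~(i) and $T=S^{d-2}$ in case~(ii). If $\eps=1/2$, then $S=T=1$ and we use Lemma~\ref{lem:undirected}. Otherwise we use Lemma~\ref{lem:directed}, where $h=\Omega(\eps F/D^2)$ and hence $h\ge6\eps$. By the upper bounds on $1/\eps$, the graph has complexity $O(mD/F)$, which is at most $m$.

In case~(i) the curve has $O(kSD)\le K$ vertices and packedness $O(kD^2)\le c$, as required.

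In case~(ii), subdivide the curve and apply Lemma~\ref{lem:thin} with $s=\lceil n/K\rceil\le2n/K$. Choose $g$ to be a small constant if $\eps=1/2$, and a small constant times $h$ otherwise. The curve then moves by at most $0.1$ or $h/10$, respectively. In both constructions $N=O(kSD^2)$ and $q=O(D^2\lceil k/T\rceil)$. The new curve has $O(kSD^2s)=O(nD^2/F^d)\le n$ vertices. The definition of $K$ gives $\eps^{d-1}K=\lambda(n/K)^{d-1}$, and therefore
\[
k/T\le(\eps K/F^d)\,(\eps F)^{d-2}\le\lambda s^{d-1}/F^2 .
\]
So the density of the new curve is $O(\lambda D^2/F^2+D^2+\log m)$, which is at most $\lambda$ for small $\xi$.

It remains to distinguish $r^*\le1.1$ from $r^*\ge1.8$ if $\eps=1/2$, and $r^*\le1+h/5$ from $r^*>1+2h/5$ otherwise. A $(1+\eps)$-approximation does so. We thus solve the instance $(\cA,\cB)$ in $\Ot((Km)^{1-\eta})$ time, which is $O((|\cA||\cB|)^{1-\eta/2})$ for small $\xi$.

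Finally, take two sets of $N_0$ vectors. Let $m$ be a power of $N_0$ small enough that $|\cA|,|\cB|\le N_0$. Split the sets into blocks of these sizes and solve all pairs of blocks, with $O(\log N_0)$ repetitions to control the error probability. This takes $N_0^{2-\Omega(1)}$ time in dimension $D=N_0^{\Omega(1)}$, contradicting OVH.
\end{proof}

\section{Concluding Remarks}

We have determined, under OVH and up to subpolynomial factors, the cost of approximately matching a $c$-packed or a $\lambda$-low-dense curve to an arbitrary graph for small constant $\eps$. This answers both questions of~\cite{DGRW26}. For directed graphs in the plane the bounds are tight in $\eps$ as well, in the range $1/\eps\le m^{2/3}$.

Two problems remain open. First, what is the right dependence on $\eps$ for undirected graphs? Lemma~\ref{lem:directed} needs directed edges to stop a path from returning to $o$ and changing its gadget during a test. It is possible that undirected graphs allow a running time below $cm/\eps$.

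Second, can the term $n/\eps^{2d-2}$ be replaced by $n$ for $d\ge3$? It arises only in Lemma~\ref{lem:summary}(a), so any faster way to compute summaries would improve Theorem~\ref{thm:main} directly.

\end{document}
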